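# Confidence Intervals for a Ratio of Normal Means That Are Always Shorter Than Fieller's

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider two jointly normal estimators whose covariance matrix is known up to a scale factor. The parameter of interest is the ratio of their means. The standard confidence set for this ratio is Fieller's, which is also the Anderson–Rubin set for regression with one instrumental variable. We prove that it is inadmissible with respect to length. For $1-\alpha\ge0.9$ we present an explicit set that (a) has coverage probability exactly $1-\alpha$ and (b) lies in a strictly shorter interval for every sample in which Fieller's set is bounded. When the variance is known, the relative reduction in length is at least $4/F+O(F^{-3/2})$, where $F$ is the squared $t$ statistic of the denominator. No valid confidence set improves on the constant 4. The construction and this bound both come from minimizing a weighted average length subject to a coverage constraint. We also show, at every confidence level, that Fieller's set can be dominated without altering any of its unbounded realizations.

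## 1. Introduction

Suppose that $(\hat\mu_1,\hat\mu_2)\sim N((\mu_1,\mu_2),\sigma^2V)$, where $V$ is a known positive definite matrix. Also suppose that we have an independent estimator $\hat\sigma^2$ with $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$. The case $\nu=\infty$ means that $\hat\sigma=\sigma$ is known. Our aim is to find a $1-\alpha$ confidence set for $\mu_2/\mu_1$. This problem arises in bioassay, in calibration and for any ratio of regression coefficients. With $\nu=\infty$, it is the usual model for regression with one, possibly weak, instrument.

The standard solution is the set $I$ of Fieller (1940, 1954) and Anderson and Rubin (1949). It is a bounded interval exactly when $\hat\mu_1$ differs significantly from zero at level $\alpha$. Every valid set must sometimes be unbounded (Gleser and Hwang, 1987). Write $|A|$ for the Lebesgue measure of $A$. A confidence set $A$ *dominates* $I$ if its coverage probability is never below $1-\alpha$, $|A|\le|I|$ for every sample, and $|A|<|I|$ with positive probability. In that case $I$ is inadmissible in the sense of Joshi (1969). The usual interval for a single regression coefficient cannot be dominated (Joshi, 1969; Leeb and Kabaila, 2017). As far as we know, the question has remained open for a ratio of coefficients.

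Earlier work points in both directions. Koschat (1987) characterizes $I$ as the only exact solution within a certain class. The tests inverted by $I$ are uniformly most powerful unbiased (Moreira, 2009) and admissible (Chernozhukov et al, 2009), and Andrews et al (2019) recommend $I$ when there is one instrument. On the other hand, Lee et al (2022) show that, conditional on being bounded, $I$ has infinite expected length, while their $tF$ interval has finite expected length. The $VtF$ interval of Lee et al (2023) is shorter than $I$ in all of their empirical examples. Both intervals use numerically computed critical values, and neither has been shown to be shorter than $I$ for every sample.

We take our approach from Kabaila and Giri (2009), who build on Pratt (1961). They allow the position and width of a standard interval to depend on an auxiliary statistic. They then minimize a weighted average of the excess expected length, subject to a coverage constraint. In their regression problem, a gain at the favoured parameter values is paid for by a loss elsewhere. For a ratio, we find that the weight can be chosen so that every bounded interval gains.

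In Section 2 we write $I$ in a form that suggests how to shorten it. In Section 3 we describe the new interval and state three results.

- For $\alpha\le0.1$ and every $\nu$, the new interval is strictly shorter than $I$ whenever $I$ is bounded (Theorem 1).
- For $\nu=\infty$, its gain is optimal to second order among all confidence sets (Theorem 2).
- For every $\alpha$ and $\nu$, $I$ is dominated by a set that equals $I$ whenever $I$ is unbounded (Theorem 3). So inadmissibility does not depend on how unbounded sets are compared.

Section 4 illustrates the size of the gain for instrumental variables regression. The proofs are in the appendices.

## 2. Fieller's confidence set

Define
$$X=\frac{\hat\mu_1}{\hat\sigma\sqrt{V_{11}}},\qquad Y=\frac{\hat\mu_2-(V_{12}/V_{11})\hat\mu_1}{\hat\sigma\sqrt{V_{22}-V_{12}^2/V_{11}}}.$$
Then $\hat\sigma X$ and $\hat\sigma Y$ are independent normal variables with variance $\sigma^2$ and means $\mu$ and $\beta\mu$, say. Here $\beta$ is a known increasing affine function of $\mu_2/\mu_1$. Ratios of lengths are unaffected if we take $\beta$ as the parameter of interest. Coverage is required for all $(\beta,\mu)\in\mathbb R^2$ and, if $\nu<\infty$, all $\sigma>0$.

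Let $f$ and $G$ be the $t_\nu$ density and distribution function, and let $z=G^{-1}(1-\alpha/2)$. Write $F=X^2$, $(X,Y)=r(\cos\varphi,\sin\varphi)$ and $\beta=\tan\theta$, with $|\theta|<\pi/2$. Define
$$S=\frac{Y-\beta X}{\sqrt{1+\beta^2}}=r\sin(\varphi-\theta),\qquad T=\frac{X+\beta Y}{\sqrt{1+\beta^2}}=r\cos(\varphi-\theta).$$
Fieller's set is $I=\{\beta:|S|\le z\}$. It is bounded if and only if $|X|>z$.

Also define
$$w(S)=\sqrt{\frac{\nu+S^2}{\nu+z^2}},\qquad \tau=\frac{T}{w(S)},$$
with $w\equiv1$ when $\nu=\infty$. At the true value of $\beta$,
$$S\sim t_\nu\quad\text{and}\quad S\text{ is independent of }\tau. \tag{1}$$
For $\nu=\infty$ this is immediate. For finite $\nu$, $\tau$ is a function of the pair $(\hat\sigma T,\ \nu\hat\sigma^2+(\hat\sigma S)^2)$, which is independent of $S$.

For fixed $Y$ and $x>z$, let $R(x)=\sqrt{x^2+Y^2-z^2}$ and
$$\beta_\pm(x)=\frac{xY\pm zR(x)}{x^2-z^2}=\frac{Y}{x\mp z}\pm\frac{z}{R(x)+Y}. \tag{2}$$
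If $X>z$ then $I=[\beta_-(X),\beta_+(X)]$. The length $\ell(x)=2zR(x)/(x^2-z^2)$ is strictly decreasing in $x$. The interval $[\beta_-(x),\beta_+(x)]$ contains 0 if and only if $|Y|\le z$.

The last form in (2) shows that, for $Y>z$, increasing $x$ lowers the upper endpoint faster than the lower endpoint. This suggests moving both endpoints towards 0.

## 3. New confidence interval for the ratio

For $y\ge0$, define $h(y)$ by
$$G(z+y)-G(-z+h(y))=1-\alpha .$$
Thus $h(y)$ is the amount that can be removed from one end of $[-z,z]$ when $y$ is added to the other end.

Let $\varepsilon:[0,\infty)\to[0,\infty)$ be continuous. For $\beta\ne0$, put $\xi=\tau/\beta$. Define the set $K$ by letting $\beta\in K$ if and only if
$$\begin{aligned}-z+h(\varepsilon(\xi))&\le S\le z+\varepsilon(\xi)&&\text{when }\xi\ge0,\\ -z-\varepsilon(|\xi|)&\le S\le z-h(\varepsilon(|\xi|))&&\text{when }\xi<0.\end{aligned}\tag{3}$$
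Also, $0\in K$ if and only if $|Y|\le z$. We place two restrictions on $\varepsilon$.

<u>Restriction 1</u>
$\varepsilon(\xi)\le\xi$ for all $\xi\ge0$.

This is used to keep $K$ bounded when $I$ is bounded.

<u>Restriction 2</u>
$\varepsilon(\xi)\to0$ as $\xi\to\infty$.

This makes the tests revert to the standard tests when the denominator is well determined.

To choose $\varepsilon$, we assess a confidence set $A$ by the criterion
$$\iint\big(|A(x,y)|-|I(x,y)|\big)\,m(x,y)\,dx\,dy. \tag{4}$$
If $m$ is a mixture of the sampling densities, this is a weighted average of excess expected length, as in Kabaila and Giri (2009). Expected lengths are infinite here, so we use weights $m$ that vanish wherever $I$ is unbounded.

Suppose that $\nu=\infty$ and that $m$ is a slowly varying function of $r$ multiplied by $\psi(\varphi)^2$. The Lagrangian calculation in Appendix C calls for a shift of $[-z,z]$ by approximately $-2\psi'(\theta)/(T\psi(\theta))$. It also identifies $\psi=\cos^2$ as the extremal weight, and for this weight the shift is $4/\xi$. Truncating in accordance with Restriction 1, we choose
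$$\varepsilon(\xi)=\min(\xi,\,4/\xi). \tag{5}$$

The new confidence interval $J$ is the smallest closed interval containing $K$ when $|X|>z$, and is $\mathbb R$ otherwise. Below, $c$ and $C$ denote positive constants that do not depend on the data.

**Theorem 1.** Suppose that $\alpha\le0.1$, that $\nu\in\{1,2,\ldots,\infty\}$ and that $\varepsilon$ is given by (5).

(a) The coverage probability of $K$ equals $1-\alpha$ at every parameter value. That of $J$ is at least $1-\alpha$.

(b) For every sample with $|X|>z$, $J$ contains $Y/X$ and $|J|<|I|$.

(c) If $\nu=\infty$ then, as $F\to\infty$ and uniformly in $Y$,
$$\frac{|J|}{|I|}\le1-\frac4F+O(F^{-3/2}).$$

(d) If $z<|X|\le z+1$ then $|J|\le Cr(|X|-z)^{-1/2}$. Hence $|J|/|I|\to0$ as $|X|\downarrow z$ with $Y\neq0$ fixed. For $\nu=\infty$, the expected length of $J$ conditional on $|X|>z$ is finite.

The next theorem concerns all confidence sets, including those not of the form (3).

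**Theorem 2.** Suppose that $\nu=\infty$ and $0<\alpha<1$. Let $A$ be a jointly measurable confidence set whose coverage probability is never below $1-\alpha$. Let $\kappa$ be a bounded continuous function on $(-\pi/2,\pi/2)$. Suppose that
$$\frac{|A|}{|I|}\le1-\frac{\kappa(\varphi)+o(1)}{F}\qquad\text{as }r\to\infty,$$
uniformly for $\varphi$ in compact subsets of $(-\pi/2,\pi/2)$. Then
$$\frac1\pi\int_{-\pi/2}^{\pi/2}\kappa(\varphi)\,d\varphi\le4 .$$

The interval $J$ attains this bound with $\kappa\equiv4$. A competitor that gains more to this order for some values of $Y/X$ must gain less for others.

When $I$ is the union of two half-lines, $J$ is the whole line. This does not increase the length, but one may ask whether every improvement relies on such an enlargement. It does not.

Fix a small $\eta>0$. For $X>z$ and $Y>0$, write $\beta_\pm=\beta_\pm(X)$ and define
$$a=\max\big(0,\ \eta-|r-2z|-\beta_+^{-1/2}\big),\qquad L=\big[\beta_--a\beta_++a,\ \ \beta_+-a\beta_+\big]. \tag{6}$$
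Extend this definition by $L(-X,-Y)=L(X,Y)$ and $L(X,-Y)=-L(X,Y)$. Put $L=I$ when $|X|\le z$ or $Y=0$.

**Theorem 3.** Let $0<\alpha<1$ and $\nu\in\{1,2,\ldots,\infty\}$. For all sufficiently small $\eta>0$, $L$ dominates $I$. It equals $I$ whenever $I$ is unbounded. On $\{|X|>z\}$ it is an interval whose endpoints are continuous in the data.

*Remark 3.1* Unequal tail probabilities that depend on the hypothesized value are used by Pratt (1961) and Puza and O'Neill (2006). Yu and Hoff (2018) let them depend on an independent statistic. Conditioning on $T$ is the device of Moreira (2003). The reduction of an optimality question to a Dirichlet integral, used for Theorem 2, follows the point estimation work of Brown (1971) and Bickel (1981).

*Remark 3.2* For large $F$, $J$ resembles Fieller's interval with $X$ replaced by $X+4/X$. The matching estimator $XY/(X^2+4)$ is that of Fuller (1977), with his constant equal to 4. Wang et al (2021) also modify the denominator in Fieller's method, obtaining intervals with approximate coverage.

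## 4. Application to regression with one instrumental variable

Let $\hat\mu_1$ and $\hat\mu_2$ be the first-stage and reduced-form coefficients of the instrument. In the usual weak instrument approximation they are jointly normal with known covariance matrix, which may allow for heteroskedasticity or clustering (Andrews et al, 2019). Thus $\nu=\infty$, $F$ is the first-stage $F$ statistic and $I$ is the Anderson–Rubin set.

Table 1 gives approximate values of $|J|/|I|$ for $1-\alpha=0.95$, found by solving the boundary equations in (3). These values are illustrations and play no part in the proofs. At the conventional threshold $F=10$, the reduction is a little over one fifth in both cases shown.

| $F$ | 5 | 10 | 25 | 100 |
|---|---|---|---|---|
| $Y=0$ | 0.60 | 0.78 | 0.89 | 0.96 |
| $Y\to\pm\infty$ | 0.50 | 0.77 | 0.89 | 0.97 |

*Table 1. Length of the new 0.95 confidence interval divided by that of the Anderson–Rubin interval.*

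The conventional Wald interval, which does not have guaranteed coverage, has length $2zr/F$. Now $|I|\le(2zr/F)(1-z^2/F)^{-1}$, and $z^2<4$ when $1-\alpha=0.95$. By Theorem 1(c), $J$ is therefore shorter than the Wald interval as well, for all $Y$, once $F$ is sufficiently large.

## 5. Discussion

*Discussion 5.1* Our results concern ordinary length. The answer changes if size is measured by the angle $\int_A d\beta/(1+\beta^2)$, as in Mikusheva (2010). Let $\nu=\infty$ and let $m$ be the bivariate normal density with mean zero and covariance twice the identity. Fix $\beta$, and give the mean of $T$ a $N(0,1)$ distribution. The ratio of $m$ to the resulting density is strictly increasing in $|S|$. By the Neyman–Pearson lemma, every valid $A$ satisfies $P_m(\beta\in A)\ge P_m(\beta\in I)$, with equality only if the acceptance regions agree almost everywhere. Integrating against $d\beta/(1+\beta^2)$ shows that $I$ is admissible for angular size. Integrating against $d\beta$ gives infinity on both sides, and so gives no conclusion.

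*Discussion 5.2* There is no conflict with the optimality of the Anderson–Rubin test. The tests (3) are not uniformly more powerful. They move power towards false values of $\beta$ that contribute most to the length.

*Discussion 5.3* We do not claim that $J$ is itself admissible in finite samples. The gain of $L$ is small, and its purpose is to settle admissibility under the stricter comparison. Our finite-sample results do not cover a completely unknown covariance matrix.

## Appendix A. Invariance arguments

The map $(X,Y)\mapsto(-X,-Y)$ changes the signs of $S$, $T$, $\tau$ and $\xi$. The map $(Y,\beta)\mapsto(-Y,-\beta)$ changes the signs of $S$ and $\xi$ and preserves $T$. Condition (3) is unchanged when $S$ and $\xi$ both change sign. Hence each of $I$, $K$ and $J$ satisfies
$$A(-X,-Y)=A(X,Y),\qquad A(X,-Y)=-A(X,Y). \tag{A.1}$$
So does $L$, by definition. In comparing bounded lengths we may therefore take $X>z$ and $Y\ge0$. In computing coverage probabilities we may take $\beta\ge0$. Since $f$ is even, the coverage probability conditional on $\tau$ is an even function of $\tau$.

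## Appendix B. Proof of Theorem 1

Since $\alpha\le0.1$, we have $z>1.64$, so that $z^2>2$ and $z-1/z>1$. We also have
$$N:=\nu+z^2\ge8.$$
This is clear for $\nu\ge6$. For $\nu=1,\ldots,5$, it holds because $z$ exceeds $6.3$, $2.9$, $2.3$, $2.1$ and $2.0$, respectively.

The function $h$ is increasing and $h(0)=0$. We have $h<z$ because $\alpha<1/2$. Also $h(y)\le y$, because $[-z,z]$ is the shortest interval of probability $1-\alpha$.

For $x\ge1$, $-f'(x)/f(x)=(\nu+1)x/(\nu+x^2)\le x$. Hence, for $0\le y\le1/z$,
$$h'(y)=\frac{f(z+y)}{f(z-h(y))}\ge\frac{f(z+y)}{f(z-y)}\ge e^{-2zy}.$$
Integrate this, and use $2t/(1-e^{-2t})=t+t\coth t\le1+t+t^2/3$ and $e^{-2t}\ge1-2t$. We obtain
$$h(y)\ge\frac{y}{1+zy+z^2y^2/3}\quad\text{and}\quad h(y)\ge y-zy^2\qquad(0\le y\le1/z). \tag{B.1}$$

For $X>z$ and $\beta>0$, put $v=X/\sin\theta$, so that $v>X$. Direct substitution gives
$$\xi\,w(S)=T/\beta=v+S. \tag{B.2}$$
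Define $g(x)=4(x-z)^2/(x+z)^2$. This is increasing and less than 4 for $x>z$.

**Lemma B.1.** Suppose that $X>z$, $\beta>0$ and $\beta\in K$. Then $\xi>0$ and
$$-z+\frac{g(v)}{v}<S\le z+\frac4v .$$

*Proof.* If $\xi\le0$ then (B.2) gives $S\le-v<-z$, so that $w(S)\ge1$. Consequently $S<-z-|\xi|\le-z-\varepsilon(|\xi|)$, contradicting (3). Thus $\xi>0$.

For the upper bound, suppose that $e=S-z>0$. By (3), $e\le4/\xi$. By (B.2),
$$e(v+z+e)\le4w(S)\le4+4e(z+e)/N\le4+e(z+e).$$
Hence $ev\le4$.

For the lower bound, now put $e=S+z$ and $q=v-z$. By (3), $e\ge h(\varepsilon(\xi))>0$. Suppose, for a contradiction, that $e\le g(v)/v$. With $M=v/z>1$,
$$ze\le\frac{4(M-1)^2}{M(M+1)^2}<\frac37. \tag{B.3}$$
The last inequality says that $3M^3-22M^2+59M-28>0$. This holds because the cubic is increasing and equals 12 at $M=1$.

By (B.1), $h(1/z)\ge3/(7z)>e$. So $\varepsilon(\xi)<1/z$, and (B.1) applies with $y=\varepsilon(\xi)$. Also $|S|<z$, so that $w(S)\le1$ and $\xi=(q+e)/w(S)>q$.

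First suppose that $\varepsilon(\xi)=\xi$. Then $e\ge3\xi/7>3q/7$. But $(v+z)^2\ge4vz$ and $v^2\ge4qz$ give $g(v)/v\le q/(4z^2)$, a contradiction.

Now suppose that $\varepsilon(\xi)=4/\xi$. We have $w(S)^2\ge1-2ze/N\ge1-ze/4$, and $ze/4<1/8$ by (B.3). Since $(1-y)^{-1/2}\le1+4y/7$ for $0\le y\le1/8$, it follows that $1/w(S)\le1+ze/7$. Moreover $e<3z/14$ and $e(q+e)\le ev<4$. Therefore
$$\xi\le q+e+\frac{ze(q+e)}{7}<q+\frac{11z}{14},$$
and so $v>\xi+z/6$. Using $q<\xi$ and then $(\xi+2z)^2\ge8z\xi$, we find that
$$\frac{g(v)}{v}<\frac{4\xi^2}{(\xi+2z)^2(\xi+z/6)}\le\frac{4\xi}{(\xi+2z)^2+4z^2/3}\le h(4/\xi)\le e,$$
where the third inequality is (B.1). This is again a contradiction. ∎

**Proof of part (a).**

By (1), the conditional probability of (3) given $\tau$ is $1-\alpha$. The case $\beta=0$ is immediate. Finally, $J\supset K$.

**Proof of part (b).**

At $\beta=Y/X$ we have $S=0$, so that $\beta\in K$ because $h<z$.

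Let $X>z$ and define
$$X_1=X+\frac{g(X)}{X},\qquad X_2=X+\frac4X .$$
Let $S_x$ denote $S$ computed with $x$ in place of $X$. For $\beta>0$ and any number $t$, $S_{X+t/X}=S-t/v$. Since $g(v)\ge g(X)$, Lemma B.1 shows that every positive $\beta\in K$ satisfies $S_{X_1}>-z$ and $S_{X_2}\le z$.

For $x>z$, we have $S_x<-z$ to the right of $\beta_+(x)$ and $S_x>z$ to the left of $\beta_-(x)$. So every positive $\beta\in K$ lies in $[\beta_-(X_2),\beta_+(X_1)]$. This holds for either sign of $Y$. By (A.1), every negative $\beta\in K$ therefore satisfies $\beta\ge\beta_-(X_1)$.

If $0\le Y\le z$ then $\beta_-(X_1)\le0\le\beta_+(X_1)$. Hence $K\subset[\beta_-(X_1),\beta_+(X_1)]$ and $|J|\le\ell(X_1)<\ell(X)$.

If $Y>z$ then $0\notin K$ and $\beta_-(X_1)>0$. Hence $K\subset[\beta_-(X_2),\beta_+(X_1)]$. Put $e=4/X$. Then
$$\frac1{X-z}-\frac1{X_1-z}=\frac{e}{(X+z)^2+(X-z)e}>\frac{e}{(X+z)^2+(X+z)e}=\frac1{X+z}-\frac1{X_2+z}.$$
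Also $z/(R(x)+Y)$ is decreasing in $x$. It follows from (2) that
$$|J|\le\beta_+(X_1)-\beta_-(X_2)<\beta_+(X)-\beta_-(X)=|I|.$$

**Proof of part (c).**

Let $X$ be large and $Y\ge0$. All error terms below are uniform in $Y$ and in $\beta\in K$.

For positive $\beta\in K$ we have $\xi=v+S>2$, so that $\varepsilon(\xi)=4/\xi$. If $S>z$ then $\xi>v+z$. So, in every case,
$$S\le z+\frac4{v+z}=z+\frac4v-\frac{4z}{v^2}+O(v^{-3}).$$
If $S\le-z+4/v$ then $\xi=v-z+O(1/v)$, and we may apply the second inequality of (B.1). So, in every case,
$$S\ge-z+\frac4v-\frac{12z}{v^2}+O(v^{-3}).$$

Put $s=\sin\varphi=Y/r$. Every $\beta\in K$ has $T>0$ and $|S|\le z+2$, so that $\sin\theta=s+O(1/X)$. Since $1/v=\sin\theta/X$, the two bounds give
$$-z-\frac{12zs^2}{X^2}-\frac C{X^3}\le S_{X_2}\le z-\frac{4zs^2}{X^2}+\frac C{X^3}. \tag{B.4}$$
If $K$ contains some $\beta\le0$, then $s$ and $\sin\theta$ are both $O(1/X)$. The reflected bounds then give $|S_{X_2}|\le z+O(X^{-3})$. Thus (B.4) holds throughout $K$.

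For bounded $y$, the equation $S_{X_2}=y$ has a unique solution $\beta$, and
$$\frac{d\beta}{dy}=-\frac{\sqrt{X_2^2+Y^2-y^2}}{(X_2+y\sin\theta)^2}=-\frac r{X^2}\big(1+O(1/X)\big).$$
Hence
$$|J|\le\ell(X_2)+\frac r{X^2}\left(\frac{8zs^2}{X^2}+O(X^{-3})\right).$$
Finally, $\ell(X)=(2zr/X^2)(1+O(X^{-2}))$ and
$$\frac{\ell(X_2)}{\ell(X)}=1+\frac4{r^2}-\frac8{X^2}+O(X^{-4})=1-\frac{4+4s^2}{X^2}+O(X^{-4}).$$
The terms in $s^2$ cancel, giving $|J|/|I|\le1-4/X^2+O(X^{-3})$.

**Proof of part (d).**

Let $z<X\le z+1$ and let $\beta\in K$ be positive. If $S\ge0$ then $T/\beta>z$ by (B.2). If $S<0$ then $w(0)\le w(S)\le1$ and
$$X-z+h(\varepsilon(\xi))\le v+S\le\xi.$$
By (B.1), either $\xi>1/z$ or $X-z\le z\xi^2$. In all cases $T/\beta\ge c\sqrt{X-z}$. Since $T\le r$, the bound on $|J|$ follows from (A.1).

The limit of $|J|/|I|$ follows from $|I|\ge2z|Y|/(X^2-z^2)$. For $\nu=\infty$, the bound on $|J|$ is integrable over $z<|X|\le z+1$, while $|J|\le|I|\le Cr$ for $|X|>z+1$. ∎

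## Appendix C. Proof of Theorem 2

Let $\chi$ and $\psi$ be smooth nonnegative functions, not identically zero, with compact supports in $(0,\infty)$ and $(-\pi/2,\pi/2)$, respectively. Put $U(x,y)=\chi(r)\psi(\varphi)$. For large $\Lambda$, let $\Delta$ be the criterion (4) with
$$m(x,y)=U(x/\Lambda,y/\Lambda)^2 .$$
Constants in this appendix may depend on $\chi$ and $\psi$. Write $B=\int\chi(t)^2t^{-2}dt$.

On the support of $m$, $|I|=2z(1+o(1))/(r\cos^2\varphi)$ and $F=r^2\cos^2\varphi$. The hypothesis of the theorem therefore gives
$$\limsup_{\Lambda\to\infty}\Lambda\Delta\le-2zB\int\kappa\,\psi^2\sec^4\varphi\,d\varphi. \tag{C.1}$$

We now bound $\Delta$ from below. Let $D_\beta=1\{\beta\in A\}-1\{\beta\in I\}$. Both $|A|$ and $|I|$ are bounded on the support of $m$ for large $\Lambda$. By Fubini's theorem, $\Delta=\int\big(\iint mD_\beta\big)d\beta$.

Fix $\beta$ and use $(S,T)$ as coordinates. These are independent normal variables with unit variance, and their means are 0 and an arbitrary real number $\lambda$. Integrate the coverage constraint over $\lambda$, with weight equal to the value of $m$ at $(S,T)=(0,\lambda)$. This gives
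$$\iint D_\beta\,k(T)\rho(S)\,dS\,dT\ge0,$$
where $\rho(S)=e^{(z^2-S^2)/2}$ and $k$ is the convolution of this weight with the $N(0,1)$ density.

Now $D_\beta\in\{-1,0\}$ for $|S|\le z$, and $D_\beta\in\{0,1\}$ otherwise. Hence
$$\iint mD_\beta\ge\iint(m-k\rho)D_\beta\ge-\int Q\,dT, \tag{C.2}$$
where
$$Q=\int_{|S|\le z}(m-k\rho)_+\,dS+\int_{|S|>z}(k\rho-m)_+\,dS .$$

Put $T=\Lambda t$. For $t>0$, let $u=\chi(t)\psi(\theta)$ and $u_1=\chi(t)\psi'(\theta)/t$. For $t\le0$, let $u=u_1=0$. Taylor's theorem gives, uniformly,
$$m=u^2+\frac{2uu_1S}{\Lambda}+O\!\left(\frac{S^2}{\Lambda^2}\right),\qquad k=u^2+O(\Lambda^{-2}). \tag{C.3}$$

*A uniform bound for $Q$.* For $|S|\le z+1$, the integrand of $Q$ is at most
$$\Big(Cu/\Lambda-cu^2\big||S|-z\big|\Big)_++C/\Lambda^2,$$
whose integral over this range is $O(\Lambda^{-2})$. For $|S|>z+1$, put $\rho_1=\rho(z+1)<1$. Then
$$k\rho-m\le\frac{\rho}{\rho_1}(k\rho_1-m)\le\frac\rho{\rho_1}\left(-(1-\rho_1)u^2+\frac{Cu|S|}{\Lambda}+\frac{CS^2}{\Lambda^2}\right)\le\frac{C\rho S^2}{\Lambda^2}.$$
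Thus $\Lambda^2Q\le C$.

*The limit of $Q$.* Fix $t$ and $\theta$, and suppose first that $u>0$. For a small $c$ depending on $u$, we have $m\ge u^2/2$ on $|S|\le c\Lambda$. The range $|S|>c\Lambda$ contributes an exponentially small amount to $Q$. In the remaining range, (C.3) shows that the integrand vanishes unless $S$ is within $O(1/\Lambda)$ of $\pm z$. There,
$$m-k\rho=u^2z(|S|-z)\pm\frac{2uu_1z}{\Lambda}+O(\Lambda^{-2}).$$
Each of these two neighbourhoods contributes $(2uu_1z/\Lambda)^2/(2u^2z)+o(\Lambda^{-2})$. Hence
$$\Lambda^2Q\to4zu_1^2. \tag{C.4}$$
If $u=0$ then the gradient of $U$ vanishes at the point concerned, because $U\ge0$. So does the Hessian of $U^2$. Thus $u_1=0$, $m=O(|S|^3/\Lambda^3)$ and $k=O(\Lambda^{-3})$, and (C.4) still holds.

*Conclusion.* For large $\Lambda$, $Q=0$ when $\theta$ lies outside a fixed compact subinterval of $(-\pi/2,\pi/2)$, since $m$ then vanishes on $|S|\le z$. Values of $t$ outside a fixed bounded interval contribute an exponentially small total, since $m=0$ there and $k$ has Gaussian tails. So (C.2), (C.4) and dominated convergence give
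$$\liminf_{\Lambda\to\infty}\Lambda\Delta\ge-4zB\int(\psi')^2\sec^2\theta\,d\theta .$$
Comparing this with (C.1), we obtain
$$\int\kappa\,\psi^2\sec^4\theta\,d\theta\le2\int(\psi')^2\sec^2\theta\,d\theta. \tag{C.5}$$

Take $\psi$ to be $\cos^2\theta$ multiplied by a smooth cutoff with values in $[0,1]$. Let this cutoff equal 1 for $|\theta|\le\pi/2-\delta$ and have derivative $O(1/\delta)$. It changes both sides of (C.5) by $O(\delta)$. Letting $\delta\to0$ gives
$$\int\kappa\,d\theta\le8\int_{-\pi/2}^{\pi/2}\sin^2\theta\,d\theta=4\pi .$$
∎

## Appendix D. Proof of Theorem 3

Constants in this appendix depend only on $z$ and $\nu$. For $X>z$ and $Y>0$, put $p=1/\beta_+$, and extend $p$ and $a$ to be even in $X$ and in $Y$. In this quadrant,
$$\arctan\beta_\pm=\varphi\pm\arcsin(z/r). \tag{D.1}$$

If $a>0$ then $p<\eta^2$ and $|r-2z|<\eta$. By (D.1), $\varphi=\pi/3+O(\eta)$ and $\arctan\beta_-=\pi/6+O(\eta)$. So, for small $\eta$,
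$$a>0\quad\text{implies}\quad0<\beta_-<1\ \text{ and }\ \beta_+>2. \tag{D.2}$$
Also $a$ vanishes near $Y=0$. Hence, on $\{|X|>z\}$, $L$ is an interval with continuous endpoints and $|L|=|I|-a$. Moreover $a>0$ on a nonempty open set. It remains to check coverage.

By Appendix A, it suffices to fix $\beta\ge0$ and $\tau>0$ and show that
$$P(\beta\in I\setminus L\mid\tau)\le P(\beta\in L\setminus I\mid\tau). \tag{D.3}$$
We may assume that some sample with this value of $\tau$ has $\beta\in I\setminus L$.

By (D.2), such a sample has $X>z$ and $Y>0$, and satisfies $(1-a)\beta_+<\beta\le\beta_+$. With $b=1/\beta$, this condition is
$$(1-a)b<p\le b. \tag{D.4}$$
In particular $b\le2\eta^2$. Put $d=\arctan b=\pi/2-\theta$. Since $0\le\arctan\beta_+-\theta\le d$, every such sample has $S=-z+O(b)$. It follows that $\tau=\sqrt3\,z+O(\eta)$.

Given $\tau$, the sample is a function of $S\sim t_\nu$. With $y=|S|$,
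$$r=r(y)=\sqrt{\tau^2w(y)^2+y^2},\qquad\varphi=\theta+\arcsin(S/r).$$
For $y$ near $z$, define
$$H(y)=\arcsin\frac{y}{r(y)}-\arcsin\frac{z}{r(y)} .$$
Then $H(z)=0$, $H'(z)=1/\tau$, and $H''$ is uniformly bounded near $z$. By (D.1), applied to $(|X|,Y)$, we have the following two branches.

- If $S=-y$ and $H(y)>-d$, then $X>z$, $Y>0$ and $p=\tan(H(y)+d)$.
- If $S=y$ and $H(y)>d$, then $X<-z$, $Y>0$ and $p=\tan(H(y)-d)$.

On each branch, the range $0<p\le b$ corresponds to $y=z+O(b)$. Over this range, $|r-r(z)|\le Cb$, and each branch gives $p$ the conditional density
$$\frac{f(y)}{(1+p^2)H'(y)}=\tau f(z)\big(1+O(b)\big). \tag{D.5}$$

*Coverage lost.* The samples with $\beta\in I\setminus L$ lie on the first branch and satisfy (D.4). For these samples,
$$0<a\le\bar a:=\eta-|r(z)-2z|+Cb-\sqrt{(1-\eta)b}.$$
For small $\eta$ we have $\bar a\le\eta$. By (D.4) and (D.5), the left side of (D.3) is at most
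$$\tau f(z)\,b\,\bar a\,(1+O(b)). \tag{D.6}$$

*Coverage gained.* Put $a^*=\bar a+\sqrt b/2$, so that $0<a^*\le2\eta$. Consider the samples on the second branch with $0<p\le a^*b/(1+2b)$. For small $\eta$, they satisfy
$$a\ge\eta-|r(z)-2z|-Cb-\sqrt{2\eta b}\ge a^*,$$
and hence $a/p\ge\beta+2$.

Let $\beta_\pm$ be computed from $(|X|,Y)$. For these samples, $I=[-\beta_+,-\beta_-]$, which excludes $\beta$. The lower endpoint of $L$ is negative. Its upper endpoint is $a/p-a-\beta_-$, which is at least $\beta$ by (D.2). So $\beta\in L\setminus I$. By (D.5), the right side of (D.3) is at least
$$\tau f(z)\,b\,\big(\bar a+\sqrt b/2\big)\,(1+O(b)). \tag{D.7}$$

Since $b\le2\eta^2$, the term $\sqrt b/2$ exceeds all the $O(b)$ terms when $\eta$ is sufficiently small, uniformly in $\beta$ and $\tau$. Thus (D.7) exceeds (D.6), which proves (D.3). ∎
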